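\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label={\textup{(\arabic*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\St}{\mathcal S}

\begin{document}

\title[The Hardy--Littlewood--P\'olya principle and exact duality]{The Hardy--Littlewood--P\'olya principle and exact duality for Wiener--Luxemburg amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E30, 46A16}
\keywords{Hardy--Littlewood--P\'olya principle, rearrangement-invariant quasi-Banach function spaces, Wiener--Luxemburg amalgam spaces, associate spaces}

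\begin{abstract}
We characterise the rearrangement-invariant quasi-Banach function norms for which the Hardy--Littlewood--P\'olya principle holds, solving a problem of Pe\v sa. The principle holds up to a constant if and only if, up to constants, averaging the non-increasing rearrangement over intervals does not increase the quasinorm and averaging the distribution function does not decrease it. The constant in the principle is at most the product of these two constants, and this bound is optimal. It equals one as soon as either of them does.

We then show that either condition can fail, while the other holds, for a space lying between any two distinct rearrangement-invariant Banach function spaces. Finally, we find the best constant in the duality theorem for Wiener--Luxemburg amalgams, and we renorm the amalgams so that the duality becomes isometric.
\end{abstract}

\maketitle

\section{Introduction}

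This paper sharpens two results of the theory of Wiener--Luxemburg amalgam spaces, which was created by Pe\v sa in \cite{Pesa22}. The amalgam $WL(A,B)$ of two rearrangement-invariant (r.i.) spaces consists of the functions whose large values are controlled by $A$ and whose decay is controlled by $B$. The first result is the duality $(WL(A,B))'=WL(A',B')$, proved in \cite[Theorem~3.5]{Pesa22} up to an unspecified constant. Kotal\'ik \cite{Kotalik} has recently developed the amalgams, including their associate spaces, without rearrangement invariance.

The second result concerns the Hardy--Littlewood--P\'olya principle, which asserts that $\n f_X\le\n g_X$ whenever $\int_0^tf^*\le\int_0^tg^*$ for all $t$. All r.i.~Banach function norms obey it. For r.i.~quasi-Banach function norms, Pe\v sa proved that it implies
\begin{equation}\label{necessary}
L^1\cap L^\infty\hookrightarrow X\hookrightarrow L^1+L^\infty,
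\end{equation}
and deduced that it fails for $WL(L^1,L^p)$ with $p<1$; see \cite[Section~2.3, Theorem~5.9 and Corollary~5.10]{Pesa22}. Characterising the quasinorms that obey the principle is stated as an open problem in \cite[Section~2.2]{Pesa24}, and again in \cite{KalmesPesa}.

We solve this problem by means of two inequalities for non-increasing step functions. Let $h_X$ be the best constant with which the principle holds. Let $r_X$ be the largest factor by which the quasinorm can grow when $f^*$ is averaged over the intervals of a partition. Let $d_X$ be the largest factor by which it can drop when the distribution function of $f$ is averaged in the same way. Our main result is that
\begin{equation}\label{mainintro}
\max\{r_X,d_X\}\le h_X\le r_Xd_X,
\end{equation}
and that $h_X=1$ if and only if $r_X=1$, if and only if $d_X=1$. The two embeddings in \eqref{necessary} are what our two conditions say about a single interval. The bound $r_Xd_X$ is optimal for all values greater than one of the two constants. Moreover, between \emph{any} two distinct r.i.~Banach function spaces there is a space with $d_X<\infty=r_X$ and a space with $r_X<\infty=d_X$. Thus neither condition can be dropped, and no narrowing of \eqref{necessary} makes it sufficient, unless its two ends coincide.

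Reformulations of the principle in terms of operators have long been known. By the theorem of Calder\'on \cite{Calderon} and Mityagin \cite{Mityagin}, it describes the exact interpolation spaces between $L^1$ and $L^\infty$; see \cite{AstashkinNilsson,CSZ} for the quasi-Banach theory. Mekler \cite{Mekler} relates it to the invariance of an ideal of functions on $(0,1)$ under conditional expectations, and averaging projections in non-locally convex sequence spaces are studied in \cite{AAB}. Those operators act on arbitrary functions, whereas we average only monotone ones, and then a second condition is indispensable. We also show that over non-atomic measures the principle is equivalent to the triangle inequality for equimeasurable pairs. This equivalence adapts results on risk preferences due to Chateauneuf and Lakhnati \cite{CL} and to He, Liu and Wang \cite[Theorem~2]{HLW}. Three further tools are borrowed: cutting a concave function by lines, as in Chacon and Walsh \cite{ChaconWalsh}; the usual discretisation of concave functions (see \cite{BK}); and Asplund's averaging of norms \cite{Asplund}.

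Section~\ref{SP} collects the background. Section~\ref{SH} contains the characterisation and shows that the principle splits into a local and a global part. Section~\ref{SO} proves the optimality statements. In Section~\ref{SD} we turn to duality. We show that the best constant is $2+\n{\chi_{[0,1]}}_A/\n{\chi_{[0,1]}}_B$, and we construct an equivalent norm on the amalgams for which the identities $(WL(A,B))'=WL(A',B')$ and $WL(A,A)=A$ are both isometric.

\section{Preliminaries}\label{SP}

Our general reference is \cite{BS}. By $(R,\mu)$ we denote a resonant measure space, that is, a $\sigma$-finite space which is either non-atomic or completely atomic with atoms of equal measure. We write $\mathcal M$ for its extended complex-valued measurable functions and $\lambda$ for the Lebesgue measure.

\subsection{Non-increasing rearrangement}

For $f\in\mathcal M$ we put
\[
f_*(y)=\mu(\{|f|>y\}),\qquad f^*(t)=\inf\{y\geq 0;\ f_*(y)\le t\},\qquad K_f(t)=\int_0^tf^*\,d\lambda .
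\]
We call $f$ and $g$ equimeasurable if $f^*=g^*$, and we write $f\prec g$ if $K_f\le K_g$. Recall that $f+g\prec f^*+g^*$, that $(f+g)^*(t)\le f^*(t/2)+g^*(t/2)$, and that $|f_n|\uparrow|f|$ implies $f_n^*\uparrow f^*$. For functions on $[0,\infty)$ we write $D_sf(t)=f(st)$.

Let $\St$ be the cone of non-increasing right-continuous functions $[0,\infty)\to[0,\infty)$ with finitely many values and bounded support. An example is $\psi_t=t^{-1}\chi_{[0,t)}$. Every $f^*$ is a.e.\ the limit of a non-decreasing sequence in $\St$. The map $f\mapsto f_*$ is an involution of $\St$ which preserves order and integrals.

If $f\in\St$, then $K_f$ is a concave polygon with vertices at the jumps of $f$, and it is constant after the last jump. Hence, for any $g$,
\begin{equation}\label{jumps}
K_f\le K_g\text{ at the jumps of }f\quad\Longrightarrow\quad f\prec g .
\end{equation}
For $f\in\St$ we also have
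\begin{equation}\label{legendre}
L_f(y):=\int_y^\infty f_*\,d\lambda=\max_{t\ge0}\,(K_f(t)-yt),\qquad K_f(t)=\min_{y\ge0}\,(L_f(y)+yt),
\end{equation}
the maximum being attained at $t=f_*(y)$. Since $L_f=\n f_1-K_{f_*}$, it follows that
\begin{equation}\label{reverse}
f\prec g\iff g_*\prec f_*\qquad\text{for $f,g\in\St$ with $\n f_1=\n g_1$.}
\end{equation}

\subsection{Banach function norms and quasinorms}

\begin{definition}
A functional $\n\cdot_X:\mathcal M\to[0,\infty]$ depending only on $|f|$ is a \emph{quasi-Banach function norm} if it has the following properties.
\begin{enumerate}
\item[(Q1)] It is positively homogeneous, it vanishes only at $0$, and there is $C_X\ge1$ such that $\n{f+g}_X\le C_X(\n f_X+\n g_X)$.
\item[(P2)] If $|f|\le|g|$, then $\n f_X\le\n g_X$.
\item[(P3)] If $|f_n|\uparrow|f|$, then $\n{f_n}_X\uparrow\n f_X$ (the Fatou property).
\item[(P4)] If $\mu(E)<\infty$, then $\n{\chi_E}_X<\infty$.
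\end{enumerate}
It is a \emph{Banach function norm} if $C_X=1$ and also
\begin{enumerate}
\item[(P5)] if $\mu(E)<\infty$, then $\int_E|f|\,d\mu\le C_E\n f_X$ for some $C_E<\infty$ and all $f$.
\end{enumerate}
It is r.i.\ if it takes equal values on equimeasurable functions. The corresponding space is $X=\{f;\ \n f_X<\infty\}$.
\end{definition}

Every inclusion between quasi-Banach function spaces is continuous \cite{NP}. By induction and (P3),
\begin{equation}\label{sums}
\Big\lVert\sum_{n\ge1}|f_n|\Big\rVert_X\le\sum_{n\ge1}C_X^n\n{f_n}_X .
\end{equation}

\begin{definition}
For an r.i.~quasi-Banach function norm, $h_X\in[1,\infty]$ denotes the least constant such that $\n f_X\le h_X\n g_X$ whenever $f\prec g$. The \emph{Hardy--Littlewood--P\'olya principle} holds if $h_X=1$.
\end{definition}

This is the case for all r.i.~Banach function norms \cite[Chapter~2, Theorem~4.6]{BS}.

We need the representation theorem of \cite[Theorem~3.1]{MNPT}, in the form of \cite[Definition~3.1 and Proposition~3.2]{Pesa24}. Let $u$ be a function on $[0,\mu(R))$. In the non-atomic case put $Tu=u\circ\omega$, for a fixed measure-preserving map $\omega$ from $R$ to that interval. If the atoms have measure $\beta$, let $Tu$ be equal on the $n$-th atom to the mean of $u$ over $[n\beta,(n+1)\beta)$.

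\begin{theorem}\label{representation}
Let $\n\cdot_X$ be an r.i.~quasi-Banach function norm over $(R,\mu)$. Then $\n f_{\overline X}=\n{T(f^*\chi_{[0,\mu(R))})}_X$ is an r.i.~quasi-Banach function norm over $([0,\infty),\lambda)$, and $\n f_X=\n{f^*}_{\overline X}$ for $f\in\mathcal M$.
\end{theorem}

The map $f\mapsto T(f^*\chi_{[0,\mu(R))})$ preserves $\prec$, so $h_X=h_{\overline X}$. A characterisation over $[0,\infty)$, applied to $\overline X$, therefore covers every resonant measure space. Except in Remark~\ref{general}, we assume from now on that $(R,\mu)=([0,\infty),\lambda)$, and we put $\varphi_X(t)=\n{\chi_{[0,t)}}_X$.

\subsection{Associate spaces and amalgams}

The associate functional of an r.i.~quasi-Banach function norm is
\[
\n f_{X'}=\sup\Big\{\int_0^\infty f^*g^*\,d\lambda;\ \n g_X\le1\Big\}.
\]
If $\n\cdot_X$ is an r.i.~Banach function norm, then so is $\n\cdot_{X'}$, and we have $\n\cdot_{X''}=\n\cdot_X$ and $\varphi_X(t)\varphi_{X'}(t)=t$; see \cite[Chapters~1 and~2]{BS}.

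For r.i.~quasi-Banach function norms $\n\cdot_A$ and $\n\cdot_B$, the Wiener--Luxemburg quasinorm is
\[
\n f_{WL(A,B)}=\n{f^*\chi_{[0,1]}}_A+\n{f^*\chi_{(1,\infty)}}_B .
\]
It is again an r.i.~quasi-Banach function norm \cite[Theorem~5.3]{Pesa22}.

\section{The Hardy--Littlewood--P\'olya principle}\label{SH}

\subsection{Two averaging conditions}

A \emph{partition} $\pi$ is a sequence of nodes $0=t_0<t_1<\dots$ tending to infinity. Let $E_\pi$ replace a function by its mean on each interval $[t_{k-1},t_k)$. For $f\in\St$ we define $F_\pi f\in\St$ by
\[
(F_\pi f)_*=E_\pi(f_*).
\]
The polygon $K_{E_\pi f}$ interpolates $K_f$ at the nodes. Together with \eqref{reverse}, this gives
\begin{equation}\label{sandwich}
E_\pi f\prec f\prec F_\pi f,\qquad \n{E_\pi f}_1=\n f_1=\n{F_\pi f}_1 .
\end{equation}
Geometrically, $K_{E_\pi f}$ is inscribed in the graph of $K_f$, while $K_{F_\pi f}$ is circumscribed about it. Averaging $f\in\St$ over one interval $[a,b)$ is a special case of $E_\pi$: take among the nodes $a$, $b$ and the jumps of $f$ outside $(a,b)$, and no point of $(a,b)$.

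\begin{definition}
Let $\n\cdot_X$ be an r.i.~quasi-Banach function norm. We denote by $r_X,d_X\in[1,\infty]$ the least constants such that, for all $f\in\St$ and all partitions $\pi$,
\begin{align}
\n{E_\pi f}_X&\le r_X\n f_X,\tag{R}\label{R}\\
\n f_X&\le d_X\n{F_\pi f}_X.\tag{D}\label{D}
\end{align}
We say that \eqref{R} or \eqref{D} holds if the respective constant is finite.
\end{definition}

\begin{remark}
Taking $t_1=1$ in \eqref{R} gives $\varphi_X(1)K_f(1)\le r_X\n f_X$. Taking $t_1=\max\{\n f_1,\n f_\infty\}$ in \eqref{D} gives $F_\pi f\le t_1\chi_{[0,1)}$, and so $\n f_X\le d_X\varphi_X(1)\max\{\n f_1,\n f_\infty\}$. By (P3), these are the two embeddings in \eqref{necessary}.
\end{remark}

The next lemma reduces the principle to step functions.

\begin{lemma}\label{approx}
Let $f\prec g$ and $|g_n|\uparrow|g|$. If $u\in\St$, $u\le f^*$ and $0<\theta<1$, then $\theta u\prec g_n$ for all large $n$. Consequently, $h_X$ does not change if only $f,g\in\St$ are admitted in its definition.
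\end{lemma}

\begin{proof}
At each of the finitely many jumps $t$ of $u$ we have $K_{g_n}(t)\uparrow K_g(t)>\theta K_u(t)$, so \eqref{jumps} applies. For the consequence, choose $g_n\in\St$ increasing to $g^*$, and then let $\theta\uparrow1$ and $u\uparrow f^*$, using (P3).
\end{proof}

\subsection{The characterisation}

The key fact is that every majorisation splits into one step of each kind, with no loss. We construct a polygon which is at once circumscribed about $K_f$ and inscribed in $K_g$.

\begin{lemma}\label{factor}
If $f,g\in\St$ and $f\prec g$, then there are partitions $\pi$ and $\sigma$ such that
\[
F_\sigma f\le E_\pi g .
\]
\end{lemma}

\begin{proof}
We may assume that $f\ne0$. Put $t_0=0$, and suppose that $t_{k-1}$ has been chosen and that $K_g(t_{k-1})<\n f_1$. Then $f$ has a jump beyond $t_{k-1}$. Define
\[
y_k=\max_x\frac{K_f(x)-K_g(t_{k-1})}{x-t_{k-1}},\qquad \ell_k(t)=K_g(t_{k-1})+y_k(t-t_{k-1}),
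\]
where $x$ runs over the jumps of $f$ greater than $t_{k-1}$. Let $x_k$ attain the maximum. The last jump shows that $y_k>0$.

We have $\ell_k\ge K_f$ at $t_{k-1}$ and at all later jumps, hence on $[t_{k-1},\infty)$, with equality at the interior point $x_k$. By concavity, $\ell_k\ge K_f$ everywhere. Thus \eqref{legendre} gives
\begin{equation}\label{support}
\ell_k(t)=L_f(y_k)+y_kt .
\end{equation}
Let $t_k$ be the largest $t$ with $\ell_k(t)\le K_g(t)$. It exists and satisfies $t_k\ge x_k$, because $K_g$ is bounded and $\ell_k(x_k)=K_f(x_k)\le K_g(x_k)$. Clearly $\ell_k(t_k)=K_g(t_k)$. The jumps $x_k$ are distinct, so the construction stops at some $n$ with $K_g(t_n)\ge\n f_1$.

For $k<n$, the lines $\ell_k$ and $\ell_{k+1}$ meet at $t_k$, and $\ell_{k+1}(t_{k+1})=K_g(t_{k+1})<\ell_k(t_{k+1})$. Hence $y_{k+1}<y_k$. Put $y_{n+1}=0$. From \eqref{support} we get
\begin{equation}\label{means}
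L_f(y_{k+1})-L_f(y_k)\le(y_k-y_{k+1})t_k,\qquad k=1,\dots,n.
\end{equation}
Indeed, there is equality for $k<n$, and for $k=n$ this is the inequality $\n f_1\le K_g(t_n)=\ell_n(t_n)$. Moreover, $L_f(y_1)=\ell_1(0)=0$, so $f_*$ vanishes on $[y_1,\infty)$.

Let $\pi$ begin with $t_0,\dots,t_n$, and let $\sigma$ begin with $y_{n+1},\dots,y_1$. By \eqref{means}, $E_\sigma(f_*)\le t_k$ on $[y_{k+1},y_k)$, and $E_\sigma(f_*)=0$ on $[y_1,\infty)$. On the other hand, $E_\pi g=y_k$ on $[t_{k-1},t_k)$, so $(E_\pi g)_*\ge t_k$ on $[0,y_k)$. Therefore $(F_\sigma f)_*\le(E_\pi g)_*$, which is the assertion.
\end{proof}

\begin{theorem}\label{main}
Every r.i.~quasi-Banach function norm satisfies
\[
\max\{r_X,d_X\}\le h_X\le r_Xd_X .
\]
Furthermore, the following statements are equivalent.
\begin{enumerate}
\item Both \eqref{R} and \eqref{D} hold.
\item $h_X<\infty$.
\item The Hardy--Littlewood--P\'olya principle holds for some r.i.~quasi-Banach function norm equivalent to $\n\cdot_X$.
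\item If $f\prec g$ and $g\in X$, then $f\in X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound follows from \eqref{sandwich}. If $f\prec g$ in $\St$, then Lemma~\ref{factor} gives
\[
\n f_X\le d_X\n{F_\sigma f}_X\le d_X\n{E_\pi g}_X\le d_Xr_X\n g_X .
\]
The upper bound now follows from Lemma~\ref{approx}. In particular, (1) and (2) are equivalent.

The rest is routine. Assume (2) and put $\n g=\sup\{\n f_X;\ f\prec g\}$. This functional is homogeneous, monotone with respect to $\prec$, and lies between $\n\cdot_X$ and $h_X\n\cdot_X$. Hence it is r.i.\ and satisfies (Q1), (P2) and (P4). It satisfies (P3) by Lemma~\ref{approx}. This proves (3), which clearly implies (4).

If (2) fails, choose $f_n\prec g_n$ in $\St$ with $\n{g_n}_X\le(2C_X)^{-n}$ and $\n{f_n}_X\ge n$. Then $\sum f_n\prec\sum g_n$, as all the terms are non-increasing. The second sum belongs to $X$ by \eqref{sums}, while the first does not. Thus (4) fails.
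\end{proof}

\subsection{The principle with constant one}

When the constant is one, either condition can be iterated, and it then suffices on its own.

\begin{lemma}\label{cuts}
If $f,g\in\St$ and $f\prec g$, then $f\le E_{\pi_n}\cdots E_{\pi_1}g$ for some partitions $\pi_1,\dots,\pi_n$. Equality holds if $\n f_1=\n g_1$.
\end{lemma}

\begin{proof}
Write $K_f=\min\{\ell_1,\dots,\ell_n,\n f_1\}$, where the $\ell_i$ are affine with positive slopes and $\ell_i(0)\ge0$. For $u\in\St$, the set $\{\ell_i<K_u\}$ is either empty or a bounded interval at whose endpoints $\ell_i=K_u$. Averaging $u$ over it turns $K_u$ into $\min\{K_u,\ell_i\}$. Starting from $g$, after $n$ such steps we obtain $\tilde f$ with $K_{\tilde f}=\min\{K_g,\ell_1,\dots,\ell_n\}$. Thus $K_f=\min\{K_{\tilde f},\n f_1\}$, and so $f\le\tilde f$. The last claim follows from $\n{\tilde f}_1=\n g_1$.
\end{proof}

\begin{theorem}\label{exact}
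For an r.i.~quasi-Banach function norm, the following statements are equivalent.
\begin{enumerate}
\item The Hardy--Littlewood--P\'olya principle holds.
\item $r_X=1$.
\item $d_X=1$.
\item $\n{f+g}_X\le\n f_X+\n g_X$ whenever $f$ and $g$ are equimeasurable.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) implies (2) and (3) by \eqref{sandwich}. It implies (4) because $f+g\prec2f^*$ for equimeasurable $f$ and $g$.

Let $f\prec g$ in $\St$, and let $\tilde f=E_{\pi_n}\cdots E_{\pi_1}g\ge f$ be as in Lemma~\ref{cuts}. If (2) holds, then $\n{\tilde f}_X\le\n g_X$. By \eqref{reverse} we have $g_*\prec\tilde f_*$, and these functions have equal integrals. So Lemma~\ref{cuts} also gives $g=F_{\sigma_m}\cdots F_{\sigma_1}\tilde f$ for some partitions $\sigma_i$. Hence (3), too, implies $\n{\tilde f}_X\le\n g_X$. In both cases (1) follows from Lemma~\ref{approx}.

Finally, assume (4). To prove (2), it suffices to consider the averaging of $f\in\St$ over one interval $[a,b)$. Split this interval into $2^j$ equal cells indexed by $\{0,1\}^j$, and obtain $f_j$ from $f$ by replacing it on each cell by its infimum there. Let $\tau_i$ translate each cell onto the one whose index differs in the $i$-th digit, and let it fix all other points. By (4), the map $u\mapsto(u+u\circ\tau_i)/2$ does not increase the quasinorm. The composition of these $j$ maps averages $f_j$ over $[a,b)$, so the average of $f_j$ has quasinorm at most $\n f_X$. These averages increase to the average of $f$, and (P3) gives (2).
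\end{proof}

\begin{remark}\label{general}
Over a general resonant space, Theorems~\ref{main} and~\ref{exact} apply to $\overline X$. If $\mu$ is non-atomic, then (4) may be tested in $X$ itself. Indeed, $\n f_{\overline X}$ depends only on the values of $f^*$ on $[0,\mu(R))$, and moving the right endpoint of an interval to the left does not decrease the mean of $f^*$. So the last part of the proof is needed only for functions and intervals within $[0,\mu(R))$, where $T$ is a linear isometry preserving equimeasurability.

For atomic measures this is false. On two atoms, let a function with moduli $x\ge y$ have quasinorm $x+y+\frac12\min\{y,x-y\}$. Then (4) holds, but $(2,1)\prec(3,0)$ and the respective quasinorms are $7/2$ and $3$.
\end{remark}

\subsection{Local and global components}

For amalgams, the principle can be checked on the two components separately.

\begin{proposition}
Let $\n\cdot_A$ and $\n\cdot_B$ be r.i.~quasi-Banach function norms. Then $h_{WL(A,B)}$ is finite if and only if both $h_{WL(A,L^\infty)}$ and $h_{WL(L^1,B)}$ are finite.
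\end{proposition}

\begin{proof}
We use statement (4) of Theorem~\ref{main}. Note that $f\in WL(A,L^\infty)$ if and only if $f^*\chi_{[0,1]}\in A$. Let $f\prec g$.

Suppose that $h_{WL(A,B)}<\infty$. If $g\in WL(A,L^\infty)$, then $f^*\chi_{[0,1]}\prec g^*\chi_{[0,1]}\in WL(A,B)$, whence $f\in WL(A,L^\infty)$. If $g\in WL(L^1,B)$, let $\tilde f$ and $\tilde g$ be $f^*$ and $g^*$ averaged over $[0,1)$. Then $\tilde f\prec\tilde g\in WL(A,B)$, whence $f\in WL(L^1,B)$.

Conversely, suppose that the other two constants are finite and that $g\in WL(A,B)$. Then $g\in WL(A,L^\infty)$, so this space contains both $f$ and $K_g(1)\psi_1$. In particular $K_g(1)<\infty$. Thus $g$, and therefore $f$, belongs to $WL(L^1,B)$. Hence $f\in WL(A,B)$.
\end{proof}

\section{Optimality of the characterisation}\label{SO}

\subsection{Model functionals}

Our examples are built from truncated versions of the quasinorms of $L^1$, $L^{1,\infty}$ and $L^{1,1/2}$. For $N\ge1$ put $\varepsilon=e^{-N}$ and
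\[
I(f)=K_f(1),\qquad W(f)=\sup_{0<s<1}sf^*(s),\qquad J_N(f)=\Big(\int_\varepsilon^1\Big(\frac{f^*(s)}s\Big)^{1/2}ds\Big)^2 .
\]
These functionals are r.i.\ and positively homogeneous, and they satisfy (P2) and (P3). We shall test them on
\[
a_N(s)=(N+1)^{-1}\min\{e^N,1/s\}\chi_{[0,1)}(s).
\]
Direct computation gives
\begin{equation}\label{tests}
\n{a_N}_1=1,\qquad \psi_1\prec a_N\prec\psi_\varepsilon,\qquad W(a_N)=\frac1{N+1},\qquad J_N(a_N)=\frac{N^2}{N+1}\ge\frac N2 .
\end{equation}

\begin{lemma}\label{models}
There is an absolute constant $c\ge1$ such that the following hold for all $N\ge1$.
\begin{enumerate}
\item $W\le I$ and $J_N\le NI$.
\item The functionals $W$ and $I+J_N$ are subadditive up to the factor $c$.
\item $J_N(E_\pi f)\le c\,(I(f)+J_N(f))$ for all $f\in\St$ and all $\pi$.
\item $W(f)\le4W(F_\pi f)$ and $J_N(f)\le N\big(2W(F_\pi f)+J_N(F_\pi f)\big)$ for all $f\in\St$ and all $\pi$.
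\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $W\le I$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
J_N(f)\le N\int_\varepsilon^1f^*\,d\lambda .
\end{equation}
This proves (1). Put $j=J_N^{1/2}$. A change of variables and the Cauchy--Schwarz inequality on $[\varepsilon/2,\varepsilon]$ yield
\begin{equation}\label{dil}
j(D_{1/2}f^*)\le\sqrt2\,\big(j(f)+I(f)^{1/2}\big).
\end{equation}
Now (2) follows from $(f+g)^*\le D_{1/2}f^*+D_{1/2}g^*$.

To prove (3), we estimate the contribution to $j(E_\pi f)$ of each interval $Q=[p,q)$ of $\pi$. Let $m$ be the mean of $f$ over $Q$. Every interval $Q'\subseteq Q$ satisfies
\begin{equation}\label{piece}
\int_{Q'}(m/s)^{1/2}ds\le2\,(m\lambda(Q'))^{1/2}.
\end{equation}
At most two intervals meet $[\varepsilon,1)$ without lying in it. By \eqref{piece} and \eqref{sandwich}, each of them contributes at most $2I(f)^{1/2}$.

Let $Q\subseteq[\varepsilon,1)$ and put $G=\int_Q(f(s/2)/s)^{1/2}ds$. If $q\le2p$, then $m\le f(s/2)$ on $Q$, so $Q$ contributes at most $G$. If $q>2p$, then each $s\in Q$ lies in some $[x,2x]\subseteq[p,q]$. Integrating over that interval, we get
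\[
G\ge2(\sqrt2-1)(xf(s))^{1/2}\ge\tfrac12(sf(s))^{1/2}.
\]
Hence $\int_Qf\,d\lambda=\int_Q(sf(s))^{1/2}(f(s)/s)^{1/2}ds\le2G^2$, and by \eqref{piece} the contribution is at most $3G$. Altogether, $j(E_\pi f)\le4I(f)^{1/2}+3j(D_{1/2}f)$, and \eqref{dil} gives (3).

For (4), put $u=F_\pi f$. We claim that
\begin{equation}\label{claim}
\int_a^bf\,d\lambda\le\int_a^bu\,d\lambda+W(u),\qquad 0<a<b\le1 .
\end{equation}
As $K_f(b)\le K_u(b)$, it is enough to show that $K_u(a)-K_f(a)\le W(u)$. Let $y$ and $y'$ be the consecutive nodes with $y\le f(a)<y'$, and put $x=f_*(y')\le a$. Since $y'$ is a node, $L_u(y')=L_f(y')$. So \eqref{legendre} gives $K_u(x)\le L_f(y')+y'x=K_f(x)$.

All values of $u$ are nodes, and $u\le y'$ on $[x,\infty)$ because $u_*(y')\le x$. On $[x,a)$ we have $f\ge y$, and therefore $u-f\le y'\chi_{\{u\ge y'\}}$ there. Consequently,
\[
K_u(a)-K_f(a)\le y'\lambda\big(\{u\ge y'\}\cap[0,a)\big)\le W(u),
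\]
which proves \eqref{claim}.

Taking $[a,b]=[s/2,s]$ in \eqref{claim} gives $sf(s)/2\le(1+\log2)W(u)$, which implies the first inequality of (4). The second follows from \eqref{CS}, from \eqref{claim} with $[a,b]=[\varepsilon,1]$, and from
\[
\int_\varepsilon^1u\,d\lambda\le W(u)^{1/2}J_N(u)^{1/2}\le W(u)+J_N(u).\qedhere
\]
\end{proof}

\subsection{The constant}

By Theorem~\ref{exact}, $h_X=1$ if one of $r_X$, $d_X$ equals one. For all other values, the upper bound in \eqref{mainintro} cannot be lowered.

\begin{theorem}\label{sharp}
Let $r,d\in(1,\infty)$ and $\eta\in(0,1)$. There is an r.i.~quasi-Banach function norm, equivalent to the norm of $L^1$, such that $r_X\le r$, $d_X\le d$ and $h_X\ge\eta\,rd$.
\end{theorem}

\begin{proof}
For $m,N\ge1$ put $\n f=m^{-1}\n f_1+W(f)+J_N(f)$. This functional is equivalent to $\n\cdot_1$, and $I(f)\le m\n f$. By Lemma~\ref{models}, there is an absolute constant $c_1$ such that
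\[
\n{E_\pi f}\le c_1m\n f,\qquad \n f\le c_1N\n{F_\pi f}\qquad(f\in\St).
\]
The function $g=\varepsilon^{-1}D_{1/\varepsilon}a_m$ is supported in $[0,\varepsilon)$ and has integral one. Thus $a_N\prec\psi_\varepsilon\prec g$, and \eqref{tests} gives $\n g\le2/m$ and $\n{a_N}\ge N/2$.

Now let $\theta\in(0,1)$ be so small that $m=r^{1/\theta}/c_1$ and $N=d^{1/\theta}/c_1$ are at least one, and define
\[
\n f_X=\n f^\theta\,\n f_1^{1-\theta}.
\]
This functional is r.i., homogeneous and equivalent to $\n\cdot_1$, and it satisfies (P2) and (P3). So it is an r.i.~quasi-Banach function norm. As $E_\pi$ and $F_\pi$ preserve integrals, $r_X\le(c_1m)^\theta=r$ and $d_X\le(c_1N)^\theta=d$. The pair $a_N\prec g$ shows that $h_X\ge(mN/4)^\theta=(4c_1^2)^{-\theta}rd$. It remains to take $\theta$ small.
\end{proof}

\subsection{Counterexamples between any two spaces}

Let $\Lambda\ge2$. We call $v=\sum_{k=1}^nm_k\psi_{s_k}$, with all $m_k>0$, \emph{$\Lambda$-lacunary} if
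\[
m_{k+1}\ge\Lambda m_k\quad\text{and}\quad m_{k+1}/s_{k+1}\le\Lambda^{-1}m_k/s_k\qquad\text{for }k<n.
\]
Summing geometric series, we see that such a function satisfies
\begin{equation}\label{lac}
m_k\le K_v(s_k)\le3m_k .
\end{equation}
Lacunary functions suffice to tell two spaces apart.

\begin{lemma}\label{witness}
Let $Y\subsetneq Z$ be r.i.~quasi-Banach function spaces with $h_Y=h_Z=1$. For every $\Lambda\ge2$, the ratio $\n v_Y/\n v_Z$ is unbounded on the $\Lambda$-lacunary functions.
\end{lemma}

\begin{proof}
By (P3), the ratio is unbounded on $\St$. Let $0\ne g\in\St$. We choose points $s_k$ and write $m_k=K_g(s_k)$. Let $s_1$ be the first jump of $g$. If $\n g_1<2m_k$, we stop and put $n=k$. Otherwise, let $s_{k+1}$ be the least $t$ such that
\[
K_g(t)\ge2m_k\quad\text{and}\quad K_g(t)/t\le m_k/(2s_k).
\]
The process stops because $K_g$ is bounded, and $v=\sum m_k\psi_{s_k}$ is $2$-lacunary.

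At $t=s_{k+1}$ one of the two inequalities is an equality. Accordingly, on $[s_k,s_{k+1}]$ we have either $K_g(t)\le2m_k$ or $K_g(t)\le2tm_{k+1}/s_{k+1}$. Also, $K_g(t)=tm_1/s_1$ for $t\le s_1$, and $K_g\le2m_n$ everywhere. Hence $g\prec2v$. By \eqref{lac} and \eqref{jumps}, $v\prec3g$. So the ratio for $v$ is at least one sixth of the ratio for $g$.

Finally, fix $l$ with $2^l\ge\Lambda$, and split $v$ into $l$ sums according to the residue of $k$ modulo $l$. Each non-empty sum is $\Lambda$-lacunary and at most $v$. By \eqref{sums}, one of them has $Y$-quasinorm at least $\n v_Y/(lC_Y^l)$.
\end{proof}

\begin{theorem}\label{density}
Let $Y\subsetneq Z$ be r.i.~quasi-Banach function spaces with $h_Y,h_Z<\infty$, for instance r.i.~Banach function spaces. Then there are r.i.~quasi-Banach function spaces $X_1$ and $X_2$ with $Y\hookrightarrow X_i\hookrightarrow Z$ such that
\begin{enumerate}
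\item $X_1$ satisfies \eqref{D} but not \eqref{R};
\item $X_2$ satisfies \eqref{R} but not \eqref{D}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, we may assume that $h_Y=h_Z=1$ and $\n\cdot_Z\le\n\cdot_Y$. We construct both spaces at once. For $N=1,2,\dots$ put
\begin{align*}
V_N&=W,& u_N&=\psi_1,& w_N&=a_N&&\text{in case (1)},\\
V_N&=(I+J_N)/(2N),& u_N&=a_N,& w_N&=\psi_\varepsilon&&\text{in case (2)}.
\end{align*}
By Lemma~\ref{models} and \eqref{tests}, $V_N\le I$ and $V_N$ is subadditive up to the factor $c$. Furthermore,
\[
u_N\prec w_N\le e^N\chi_{[0,1)},\qquad\n{w_N}_1=1,\qquad V_N(u_N)\ge\tfrac14,\qquad V_N(w_N)\le\tfrac1N .
\]

We first fix $N$ and transplant $V_N$ to the scales of a $\Lambda$-lacunary function $v=\sum_{k=1}^nm_k\psi_{s_k}$, where $\Lambda=1+N(1+e^N)$. Define
\[
\alpha_k(f)=s_kV_N(D_{s_k}f),\qquad \rho(f)=\inf\{\n\phi_Y;\ K_\phi(s_k)\ge\alpha_k(f)\text{ for all }k\}.
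\]
Since $\alpha_k(f)\le K_f(s_k)$, we have $\rho\le\n\cdot_Y$. The choice $\phi=K_f(s_n)\psi_{s_1}$, together with $K_f(s_n)\psi_{s_n}\prec f$, shows that
\begin{equation}\label{weak}
\rho(f)\le\frac{\n{\psi_{s_1}}_Y}{\n{\psi_{s_n}}_Z}\,\n f_Z .
\end{equation}
Adding non-increasing competitors $\phi$, we see that $\rho$ is subadditive up to the factor $cC_Y$. Also, $\rho(f)$ is a monotone and positively homogeneous function of the vector $(\alpha_k(f))_k$. If $|f_i|\uparrow|f|$, $f\in Z$ and $\theta<1$, then $\alpha_k(f_i)\ge\theta\alpha_k(f)$ for all $k$ and all large $i$. Hence $\rho(f_i)\uparrow\rho(f)$.

Consider the functions
\[
u=\sum_k\frac{m_k}{s_k}D_{1/s_k}u_N,\qquad w=\sum_k\frac{m_k}{s_k}D_{1/s_k}w_N .
\]
Their terms are non-increasing, so $u\prec w$; moreover, $w\le e^Nv$. By \eqref{lac}, $\alpha_k(u)\ge m_k/4\ge K_v(s_k)/12$. By \eqref{jumps}, every competitor for $\rho(u)$ thus satisfies $v\prec12\phi$. Therefore
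\begin{equation}\label{lower}
\rho(u)\ge\n v_Y/12 .
\end{equation}
The $k$-th term of $w$ has $\alpha_k\le m_k/N$. The sum of the other terms has integral over $[0,s_k]$ at most
\[
\sum_{i<k}m_i+e^Ns_k\sum_{i>k}\frac{m_i}{s_i}\le\frac{1+e^N}{\Lambda-1}\,m_k=\frac{m_k}N .
\]
Hence $\alpha_k(w)\le2cm_k/N\le2cK_v(s_k)/N$, and so
\begin{equation}\label{upper}
\rho(w)\le2c\n v_Y/N .
\end{equation}

We now combine these functionals. Put $\delta_1=1$ and $\delta_{N+1}=\delta_Ne^{-N}/N$. We choose lacunary functions $v_N$ as above, with corresponding functionals $\rho_N$, by induction. By \eqref{weak}, there is $B_N\ge1$ such that $\rho_i\le B_N\n\cdot_Z$ for all $i<N$. By Lemma~\ref{witness}, we can choose $v_N$ so that
\begin{equation}\label{hump}
B_Ne^N\n{v_N}_Z\le\delta_N\n{v_N}_Y/N .
\end{equation}
Define
\[
\n f_X=\max\Big\{\n f_Z,\ \sup_N\delta_N\rho_N(f)\Big\}.
\]
Then $\n\cdot_Z\le\n\cdot_X\le\n\cdot_Y$, and the properties listed above show that $\n\cdot_X$ is an r.i.~quasi-Banach function norm.

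Let $u\prec w$ be the pair belonging to $v_N$. By \eqref{hump}, $\n w_Z$ and the terms $\delta_i\rho_i(w)$ with $i<N$ are at most $\delta_N\n{v_N}_Y/N$. So are the terms with $i>N$, because they do not exceed $\delta_{N+1}e^N\n{v_N}_Y$. With \eqref{lower} and \eqref{upper}, this gives $\n u_X\ge N\n w_X/(24c)$. As $N$ is arbitrary, $h_X=\infty$.

Finally, $D_sF_\pi=F_\pi D_s$ and $D_sE_\pi=E_{\pi/s}D_s$. In case (1), Lemma~\ref{models}(4) therefore gives $\alpha_k(f)\le4\alpha_k(F_\pi f)$ for all $k$ and $N$, whence $d_X\le4$. In case (2), Lemma~\ref{models}(3) gives $r_X\le c+1$ in the same way. By Theorem~\ref{main}, the other constant is infinite in each case.
\end{proof}

\begin{corollary}
Let $Y\subseteq Z$ be r.i.~quasi-Banach function spaces. All r.i.~quasi-Banach function spaces between $Y$ and $Z$ can be renormed to satisfy the Hardy--Littlewood--P\'olya principle if and only if $Y=Z$ and $h_Y<\infty$.
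\end{corollary}

\begin{proof}
If $h_Y$ or $h_Z$ is infinite, that space is itself a counterexample. Otherwise, apply Theorems~\ref{main} and~\ref{density}.
\end{proof}

\begin{remark}
The principle thus fails, even after renorming, for some space between $L^{2,1}$ and $L^2$. This cannot be detected by the dilation estimate $\n{D_t}\le\max\{1,1/t\}$ valid in r.i.~Banach function spaces, because $X_1$ satisfies that estimate too. Indeed, for $t\le1$, the passage from $f$ to $tD_tf$ increases neither $\n f_Z$ nor $\alpha_k(f)=\sup_{s<s_k}sf^*(s)$, while for $t\ge1$ we have $D_tf^*\le f^*$.
\end{remark}

\section{Associate spaces of Wiener--Luxemburg amalgams}\label{SD}

\subsection{The best constant}

In \cite[Theorem~3.5]{Pesa22}, the constant in the second inequality below comes from an indirect argument. A direct choice of test functions gives its optimal value.

\begin{theorem}\label{duality}
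Let $\n\cdot_A$ and $\n\cdot_B$ be r.i.~Banach function norms and put $\kappa=\varphi_A(1)/\varphi_B(1)$. Then
\[
\n f_{(WL(A,B))'}\le\n f_{WL(A',B')}\le(2+\kappa)\n f_{(WL(A,B))'}\qquad\text{for all }f\in\mathcal M.
\]
For every $\kappa>0$ there is a pair for which $2+\kappa$ cannot be replaced by a smaller number.
\end{theorem}

\begin{proof}
The first inequality is H\"older's inequality on $[0,1]$ and on $(1,\infty)$. Put $\nu=\n f_{(WL(A,B))'}$, and let $g\ge0$ be non-increasing. If $\n g_A\le1$, then $\n{g\chi_{[0,1)}}_{WL(A,B)}\le1$. Hence $\n{f^*\chi_{[0,1]}}_{A'}\le\nu$.

Suppose instead that $\n g_B\le1$. Put $m=K_g(1)\le1/\varphi_B(1)$ and $\tilde g=m\chi_{[0,1)}+g\chi_{[1,\infty)}$. This function is non-increasing, and $\n{\tilde g}_{WL(A,B)}\le\kappa+1$. Thus
\[
\int_0^\infty f^*(t+1)g(t)\,dt\le mf^*(1)+\int_1^\infty f^*g\,d\lambda\le\int_0^\infty f^*\tilde g\,d\lambda\le(\kappa+1)\nu .
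\]
Hence $\n{f^*\chi_{(1,\infty)}}_{B'}\le(\kappa+1)\nu$, and the second inequality follows.

For the optimality, take $\n\cdot_A=\kappa\n\cdot_1$ and $B=L^\infty$. Let $f\in\St$ satisfy $\n f_\infty=\kappa$ and $\n f_1=\kappa+1$. For $g\in WL(A,B)$ we have
\[
\int_0^\infty fg^*\,d\lambda\le\kappa\int_0^1(g^*-g^*(1))\,d\lambda+(\kappa+1)g^*(1)=\n g_{WL(A,B)},
\]
so $\nu\le1$. On the other hand, $\n f_{WL(A',B')}=2+\kappa-K_f(1)$, and $K_f(1)$ can be arbitrarily small.
\end{proof}

\begin{remark}
For quasinorms, \cite[Theorem~5.4]{Pesa22} replaces each $X'$ by the associate space of $X_i$, where $\n f_{X_i}=\max\{\n f_X,\n f_{WL(L^1,L^\infty)}\}$. The same test functions prove that theorem with the constant $2+\varphi_A(1)$, whatever $C_A$ and $C_B$ are. Indeed, now $m\le1$, and passing from $g$ to either test function does not increase $\n\cdot_{WL(L^1,L^\infty)}$.
\end{remark}

\subsection{Isometric duality}

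The constant disappears altogether after a suitable renorming.

\begin{theorem}\label{isometric}
To every pair of r.i.~Banach function norms with $\varphi_A(1)=\varphi_B(1)=1$ one can assign an r.i.~Banach function norm $\n\cdot_{[A,B]}$ in such a way that
\begin{enumerate}
\item $\frac12\n\cdot_{WL(A,B)}\le\n\cdot_{[A,B]}\le\n\cdot_{WL(A,B)}$;
\item $\n\cdot_{[A,B]'}=\n\cdot_{[A',B']}$;
\item $\n\cdot_{[A,A]}=\n\cdot_A$;
\item $\n f_{[A,B]}=\n f_A$ if $f_*(0)\le1$, and $\n f_{[A,B]}=\n f_B$ if $f$ is constant on each interval $[n,n+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ denote averaging over the intervals $[n,n+1)$, and let $A'\cap B'$ carry the maximum of the two norms. We write $p'$ for the associate norm of a norm $p$. Put
\[
p_{A,B}(f)=\max\big\{\n{f^*\chi_{[0,1]}}_A,\ \n{Pf^*}_B,\ \n f_{(A'\cap B')'}\big\},\qquad q_{A,B}=(p_{A',B'})' .
\]
Then $p_{A,B}(f)$ is the supremum of $\int f^*g\,d\lambda$ over the non-increasing $g\ge0$ of three kinds:
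\begin{itemize}
\item $g$ is supported in $[0,1]$ and $\n g_{A'}\le1$;
\item $g=Pg$ and $\n g_{B'}\le1$;
\item $\n g_{A'}\le1$ and $\n g_{B'}\le1$.
\end{itemize}
Since also $K_f(1)\le p_{A,B}(f)\le\max\{\n f_A,\n f_B\}$, it follows that $p_{A,B}$ is an r.i.~Banach function norm. Hence so is $q_{A,B}$.

Every $g$ in the list satisfies $p_{A',B'}(g)\le1$. Indeed, $\n g_{(A\cap B)'}\le\min\{\n g_{A'},\n g_{B'}\}$ in all cases. By the normalisation, $\n{Pg}_{B'}=\n g_1\le\n g_{A'}$ for the first kind, and $\n{g\chi_{[0,1]}}_{A'}=g(0)\le\n g_{B'}$ for the second. For the third kind we use $Pg\prec g$. Therefore $p_{A,B}\le q_{A,B}$.

Next, $f^*(t+1)\le Pf^*(t)$, so $\n{f^*\chi_{(1,\infty)}}_B\le\n{Pf^*}_B$, and likewise for $B'$. Together with H\"older's inequality on $[0,1]$ and $(1,\infty)$, this gives
\begin{equation}\label{chain}
\tfrac12\n\cdot_{WL(A,B)}\le p_{A,B}\le q_{A,B}\le\n\cdot_{WL(A,B)} .
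\end{equation}

We claim that every norm between $p_{A,B}$ and $q_{A,B}$ has the properties (1), (3) and (4). The first is \eqref{chain}. For (3), note that $p_{A,A}=\n\cdot_A$ and $p_{A',A'}=\n\cdot_{A'}$, so $q_{A,A}=\n\cdot_A$. In (4), the lower bounds follow from the definition of $p_{A,B}$. The upper bounds follow from $\int f^*g^*\le\n f_A\n{g^*\chi_{[0,1]}}_{A'}$ in the first case, and from $\int f^*g^*=\int f^*Pg^*\le\n f_B\n{Pg^*}_{B'}$ in the second.

To obtain (2), we use Asplund's averaging \cite{Asplund}. Put $p_0=p_{A,B}$, $q_0=q_{A,B}$ and
\[
q_{n+1}=\frac{p_n+q_n}2,\qquad p_{n+1}=\Big(\frac{p_n'+q_n'}2\Big)' .
\]
All of these are r.i.~Banach function norms. By H\"older's inequality and the inequality between the arithmetic and geometric means,
\[
\int f^*g^*\,d\lambda\le\big(p_n(f)q_n(f)\big)^{1/2}\big(p_n'(g)q_n'(g)\big)^{1/2}\le q_{n+1}(f)\,p_{n+1}'(g),
\]
so $p_{n+1}\le q_{n+1}$. By induction, starting from \eqref{chain},
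\[
p_n\le p_{n+1}\le q_{n+1}\le q_n\le(1+2^{-n})p_n .
\]
We define $\n\cdot_{[A,B]}=\sup_np_n=\inf_nq_n$, which is an r.i.~Banach function norm between $p_0$ and $q_0$.

The same procedure for $(A',B')$ starts from $(q_0',p_0')$, and by induction it produces the pairs $(q_n',p_n')$. The associate norm of $\n\cdot_{[A,B]}$ lies between $q_n'$ and $p_n'$ for every $n$. Hence it equals $\n\cdot_{[A',B']}$.
\end{proof}

\begin{remark}
Given (3), the constants in (1) are optimal, as the functions $\chi_{[0,2)}$ and $\chi_{[0,1)}$ show for $A=B=L^\infty$. The normalisation is necessary for (4), in the sense that (4) forces $\varphi_A(1)=\varphi_B(1)$. For an arbitrary pair, one may normalise both norms and multiply the resulting norm by $(\varphi_A(1)\varphi_B(1))^{1/2}$. This gives an equivalent norm on $WL(A,B)$ which still satisfies (2) and (3).
\end{remark}

\end{document}
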